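\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Enflo Type as a Function of Rademacher Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p\le2$. If a Banach space has Rademacher type $p$ with constant $T$, then its Poincar\'e constant on the discrete cube, and hence its Enflo type constant, is at most $pT$, and the factor $p$ is known to be optimal. We improve the bound $pT$ for every $T$ and show that the best possible bound for the Poincar\'e constant is
$$
pT-(c_p+o(1))\,T^{-1/(p-1)},\qquad T\to\infty,
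$$
with an explicit $c_p>0$. The same exponent is optimal for Enflo type. For $T=1+\delta$ with $\delta\to0$, the best bound for the Enflo type constant exceeds $1$ by a quantity of order $\delta$ if $p=2$, and of order $\delta\log(1/\delta)$ if $p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Enflo \cite{Enflo} asked whether the Rademacher type of a Banach space is captured by an inequality between the edges and the diagonals of embedded cubes. After partial results in \cite{BMW,Pisier,NaorSchechtman,MendelNaor}, Ivanisvili, van Handel, and Volberg \cite{IVV} showed that it is, with a loss of a factor $\pi/\sqrt2$ in the constant. Areshidze \cite{Are} lowered the factor to $p$ and asked whether this is optimal. Fang and Liu \cite{FL} proved that it is. This settles the best bound that is \emph{linear} in the Rademacher type constant. Here we study the best bound for each given value of that constant.

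Throughout, $1<p\le2$ and $q=p/(p-1)$. Let $X$ be a Banach space and let $\Omega_n=\{-1,1\}^n$ carry the uniform probability measure. For $f:\Omega_n\to X$ put
$$
D_jf(\eps)=\frac{f(\eps)-f(\eps^{(j)})}2,\qquad
\mathcal D(f)=\Big(\sum_{j=1}^n\|D_jf\|_p^p\Big)^{1/p},
$$
where $\eps^{(j)}$ is $\eps$ with its $j$-th sign reversed and $\|\cdot\|_p$ is the norm of $L^p(\Omega_n,X)$. The Rademacher type constant $T_p^R(X)$, the Enflo type constant $T_p^E(X)$, and the Poincar\'e constant $T_p^P(X)$ are the least constants such that, for all $n$, all $x_j\in X$ and all $f$,
\begin{gather*}
\Big\|\sum_j\eps_jx_j\Big\|_p\le T_p^R(X)\Big(\sum_j\|x_j\|^p\Big)^{1/p},\\
\Big\|\frac{f(\eps)-f(-\eps)}2\Big\|_p\le T_p^E(X)\,\mathcal D(f),\qquad
\|f-\E f\|_p\le T_p^P(X)\,\mathcal D(f).
\end{gather*}
One has $T_p^R\le T_p^E\le T_p^P$. The main theorem of \cite{Are} is $T_p^P\le p\,T_p^R$, and that of \cite{FL} is $\sup_XT_p^E(X)/T_p^R(X)=p$. Our first result shows that this supremum is never attained.

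\begin{theorem}\label{thm:all}
Let $T\ge1$ and $T_p^R(X)\le T$. Then for every $n\ge1$ and every $f:\Omega_n\to X$,
$$
\|f-\E f\|_p\le pT\left(1-\frac{p-1}{(p+1)(T^q+p)}\right)\mathcal D(f).
$$
\end{theorem}

The best possible bounds are the functions
$$
\Phi_p^P(T)=\sup\{T_p^P(X):T_p^R(X)\le T\},\qquad
\Phi_p^E(T)=\sup\{T_p^E(X):T_p^R(X)\le T\}.
$$
For large $T$ the correction in Theorem~\ref{thm:all} has the right order for $\Phi_p^P$, and we find its optimal coefficient. Set $\vartheta=1-2^{1-q}$ and
$$
a_p(t)=\max\Big\{t,\ 1-\vartheta\,\frac{1-t}t\Big\},\qquad
c_p=\frac1q\int_0^1\frac{a_p(t)}{(1-t)^{1/q}}\,dt .
$$
Note that $a_p(t)=t$ for $0\le t\le\vartheta$ and that $\vartheta\ge\frac12$. For example, $c_2=\frac{2+\sqrt2}3-\frac12\log(1+\sqrt2)=0.697\ldots$

\begin{theorem}\label{thm:large}
As $T\to\infty$,
$$
\Phi_p^P(T)=pT-(c_p+o(1))\,T^{1-q},\qquad
\Phi_p^E(T)=pT-T^{1-q+o(1)}.
$$
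\end{theorem}

At the other end of the range, the cases $p=2$ and $p<2$ behave differently.

\begin{theorem}\label{thm:small}
There are $c,C,\delta_0>0$, depending only on $p$, such that the following holds for $0<\delta<\delta_0$. If $p=2$, then
$$
1+\delta\le\Phi_2^E(1+\delta)\le\Phi_2^P(1+\delta)\le1+C\delta .
$$
If $p<2$, then
$$
1+c\,\delta\log\frac1\delta\le\Phi_p^E(1+\delta)\le1+C\delta\log\frac1\delta,
\qquad \Phi_p^P(1+\delta)\le1+C\delta^{2/3}.
$$
\end{theorem}

Fang and Liu \cite{FL} also showed, for $p<2$, that $T_p^E/T_p^R\to1$ when the type constant for two vectors tends to $1$. Lemma~\ref{lem:dyadic} and the examples of Section~\ref{sec:near} show that the optimal rate in that statement is again $\delta\log(1/\delta)$. We do not obtain an exact formula for $\Phi_p^P$ or $\Phi_p^E$; the remaining gaps are listed in Problem~\ref{prob}.

Our upper bounds start from the random reveal of \cite{Are}, in the continuous form of \cite{AreT}. We apply it to the dual function and keep the constant term in the dual type inequality. For large $T$, the lower bounds use radial functions and a decomposition of the cube into cells, as in \cite[Section~2]{FL}. The spaces in \cite{FL} come from an operator bipolar theorem. Ours are explicit, which lets us control their type constants to second order.

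Section~2 contains the reveal inequalities and some auxiliary facts. The upper bounds are proved in Section~3 and the lower bounds in Section~4.

\section{Preliminaries}

We regard all spaces as real. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $p$. We write $\tau=T^q$ and $[n]=\{1,\dots,n\}$.

Let $f=\sum_S\widehat f(S)W_S$ be the Walsh expansion and let $P_tf=\sum_St^{|S|}\widehat f(S)W_S$. The function $\partial_jf=\eps_jD_jf$ does not depend on $\eps_j$. We denote by $E_A$ the conditional expectation given $(\eps_j)_{j\in A}$, and by $A_t$ a random subset of $[n]$ containing each point independently with probability $t$.

Suppose that $T_p^R(X)\le T$. Every $G:\Omega_m\to X^*$ satisfies
\begin{equation}\label{eq:dual}
\|\E G\|^q+\sum_i\|\E\,\eps_iG\|^q\le\tau\,\E\|G\|^q .
\end{equation}
This follows by pairing $G$ with $x_0+\sum_i\eps_ix_i$, whose norm has the same law as that of $\eps_0x_0+\sum_i\eps_ix_i$.

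Fix $f:\Omega_n\to X$ with $\mathcal D(f)=1$ and $g:\Omega_n\to X^*$ with $\|g\|_q=1$. Put
$$
h(t)=\E\ip{P_tf}g,\qquad a(t)=\E\|E_{A_t}g\|^q,\qquad b(t)=\sum_j\E\|E_{A_t}\partial_jg\|^q ,
$$
where $\E$ averages over all the randomness. The functions $a$ and $b$ are nondecreasing and $a(1)=1$. The Walsh expansion and H\"older's inequality give
\begin{equation}\label{eq:hprime}
h'(t)=\sum_j\E\ip{\partial_jf}{E_{A_t}\partial_jg},\qquad |h'(t)|\le b(t)^{1/q}.
\end{equation}
By duality, $T_p^P(X)$ is the supremum of $\int_0^1h'$ over all such $f$ and $g$.

\begin{lemma}\label{lem:reveal}
We have
\begin{align}
a(s)+(t-s)\,b(s)&\le\tau a(t), &&0\le s\le t\le1,\label{eq:rev1}\\
\big(t-\vartheta(1-t)\big)\,|h'(1-t)|^q&\le\tau a(t), &&\tfrac12\le t\le1.\label{eq:rev2}
\end{align}
\end{lemma}

\begin{proof}
Couple $A_s\subseteq A_t$ independently in each coordinate. Apply \eqref{eq:dual} to $E_{A_t}g$ as a function of the signs indexed by $A_t\setminus A_s$. Its mean is $E_{A_s}g$, and the coefficient of $\eps_j$ is $E_{A_s}\partial_jg$. The latter is independent of the event $j\in A_t\setminus A_s$, which has probability $t-s$. Averaging gives \eqref{eq:rev1}.

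For \eqref{eq:rev2} we also use the choice of the revealed set as a source of signs. Let $B=A_{2(1-t)}$, take new independent signs $\xi_j$, and put $A=B^c\cup\{j\in B:\xi_j=1\}$. Then $A$ has the law of $A_t$, and $A\cap B$ has the law of $A_{1-t}$. Apply \eqref{eq:dual} to $E_Ag$ as a function of $(\eps_j)_{j\notin B}$ and $(\xi_j)_{j\in B}$. With $v_j=\E_\xi E_{A\cap B}\partial_jg$, the coefficient of $\eps_j$ is $v_j$ and the coefficient of $\xi_j$ is $\eps_jv_j/2$. Since $v_j$ is independent of the event $j\in B$,
$$
\big(2t-1+2^{1-q}(1-t)\big)\sum_j\E\|v_j\|^q\le\tau a(t).
$$
The first factor equals $t-\vartheta(1-t)$, and $h'(1-t)=\sum_j\E\ip{\partial_jf}{v_j}$ by \eqref{eq:hprime}. H\"older's inequality finishes the proof.
\end{proof}

Taking $t=1$ in \eqref{eq:rev1} gives
\begin{equation}\label{eq:point}
b(s)^{1/q}\le\Big(\frac{\tau-a(s)}{1-s}\Big)^{1/q}\le\frac T{(1-s)^{1/q}}\Big(1-\frac{a(s)}{q\tau}\Big).
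\end{equation}
Iterating \eqref{eq:rev1} along $0=t_0<\dots<t_K=1$ gives
\begin{equation}\label{eq:iter}
\sum_{k=0}^{K-1}(t_{k+1}-t_k)\,b(t_k)\le\tau^K .
\end{equation}

\begin{lemma}\label{lem:mean}
Let $T_2^R(X)\le1+\delta$ with $\delta$ small. Every finitely valued random vector $Z$ in $X$ or in $X^*$ satisfies
$$
\|\E Z\|^2+0.95\,\E\|Z-\E Z\|^2\le(1+C\delta)\,\E\|Z\|^2 .
$$
\end{lemma}

\begin{proof}
In both spaces, $\frac12(\|u+v\|^2+\|u-v\|^2)$ and $\|u\|^2+\|v\|^2$ agree up to a factor $(1+\delta)^2$. One direction is the type inequality or \eqref{eq:dual}, and the other follows by replacing $u,v$ with $u\pm v$.

Let $Z_k,Z_k'$ be independent averages of $2^k$ independent copies of $Z-\E Z$. Put $Z_{k+1}=(Z_k+Z_k')/2$ and $V_k=(Z_k-Z_k')/2$. For $z=0$ and for $z=\E Z$,
$$
\big|\E\|z+Z_k\|^2-\E\|z+Z_{k+1}\|^2-\E\|V_k\|^2\big|\le C\delta\,\E\|z+Z_k\|^2 .
$$
Jensen's inequality gives $\E\|V_k\|^2\ge\frac14\E\|Z_k\|^2$, so $\E\|Z_{k+1}\|^2\le0.8\,\E\|Z_k\|^2$. Subtracting the two cases and summing over $k<14$, we get
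$$
\E\|Z\|^2-\E\|Z_0\|^2\ge\E\|\E Z+Z_{14}\|^2-\E\|Z_{14}\|^2-C\delta\,\E\|Z\|^2 .
$$
The first term on the right is at least $\|\E Z\|^2$, and $0.8^{14}<0.05$.
\end{proof}

The next lemma is a form of the weak regularity lemma of Frieze and Kannan \cite{FK}. The set $[n]$ carries the uniform probability measure.

\begin{lemma}\label{lem:cover}
Let $\nu$ be a probability measure on a finite set, let $\|k\|_{L^p(\nu\otimes[n])}\le1$, and let $\xi>0$. Then $[-1,1]^n$ is a union of at most $C(p,\xi)$ convex sets, each of diameter at most $\xi$ for the seminorm $y\mapsto\|\frac1n\sum_lk(\cdot,l)y_l\|_{L^1(\nu)}$.
\end{lemma}

\begin{proof}
The kernel $k1_{\{|k|>M\}}$ has $L^1$ norm at most $M^{1-p}$, which is below $\xi/8$ for large $M$. The rest of the kernel has Hilbert--Schmidt norm at most $M$. As an operator from $L^2([n])$ to $L^2(\nu)$, it is therefore within $\xi/8$ of an operator of norm at most $M$ and rank at most $(8M/\xi)^2$. Cover the ball of radius $M$ in the range of this operator by boxes of diameter $\xi/2$ and take preimages.
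\end{proof}

We also use the following standard facts; see \cite{LT,BLM} for the first two.

(a) Kahane's inequality: $\|\sum\eps_ix_i\|_k\le C_k\|\sum\eps_ix_i\|_p$ in every normed space and for every $k<\infty$.

(b) If changing $\eps_i$ changes a real function $Z$ by at most $2d_i$, then $\mathbb P(Z-\E Z>u)\le\exp(-u^2/2\sum d_i^2)$.

(c) If $y$ ranges over a set with at most $3^n$ elements, then
\begin{equation}\label{eq:max}
\Big\|\max_y\Big|\sum_i\eps_ia_i(y)\Big|\Big\|_p\le Cn^{1/q}\max_y\Big(\sum_i|a_i(y)|^p\Big)^{1/p}.
\end{equation}
Indeed, if $\sum_i|a_i|^p\le1$, the $n$ largest entries have $\ell_1$ norm at most $n^{1/q}$. The others have $\ell_2$ norm at most $n^{1/2-1/p}$, and (b) with a union bound applies to them.

(d) If the unit ball of a finite-dimensional space is the closed convex hull of a symmetric set $\mathcal K$, it suffices to check the type inequality on multiples $\lambda_ix_i$, $x_i\in\mathcal K$, with $\sum|\lambda_i|^p$ on the right. This holds by convexity in each vector. Passing to a quotient does not increase $T_p^R$.

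\section{Proof of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $r=\frac{p^2}{(p+1)(\tau+p)}$ and $\theta=\min\{1,b(r)/\tau\}$. For $s\le r$ we have $b(s)\le\theta\tau/(1-s)$, by monotonicity if $\theta<1$ and by \eqref{eq:point} if $\theta=1$. For $s\ge r$, \eqref{eq:rev1} gives $a(s)\ge\theta(s-r)$. Using \eqref{eq:point} and $\theta^{1/q}\le1-(1-\theta)/q$, we obtain
$$
\int_0^1b^{1/q}\le pT-\frac Tq\left[(1-\theta)r+\frac\theta\tau\int_r^1\frac{s-r}{(1-s)^{1/q}}\,ds\right].
$$
The last integral equals $\frac{p^2}{p+1}(1-r)^{1+1/p}\ge\frac{p^2}{p+1}-pr=\tau r$. Hence $\int_0^1h'\le pT-Tr/q$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:large}]
Consider a sequence of data $T\to\infty$, $X$, $f$, $g$ along which $T^{q-1}(pT-\int_0^1h')$ has a finite limit. We must show that this limit is at least $c_p$. Since $h'(s)/T\le(1-s)^{-1/q}$ and $\int_0^1h'/T\to p$, we may pass to a subsequence along which $h'(s)/T\to(1-s)^{-1/q}$ almost everywhere.

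Now \eqref{eq:hprime} and \eqref{eq:rev1} give $\liminf a(t)\ge(t-s)/(1-s)$ for almost every $s<t$, so $\liminf a(t)\ge t$. By \eqref{eq:rev2}, $\liminf a(t)\ge1-\vartheta(1-t)/t$ for almost every $t\ge\frac12$. Thus $\liminf a\ge a_p$ almost everywhere, and \eqref{eq:point} with Fatou's lemma gives the claim. Since $\Phi_p^E\le\Phi_p^P$, both upper bounds follow.
\end{proof}

The next lemma combines Enflo's induction on the dimension \cite{Enflo69} with a random partition of the coordinates.

\begin{lemma}\label{lem:dyadic}
Let $T_p^R(X)\le T$, and suppose that $\frac12(\|u+v\|^p+\|u-v\|^p)\le J^p(\|u\|^p+\|v\|^p)$ for all $u,v\in X$. Then for every $k\ge1$,
$$
T_p^E(X)\le T\big(J^k+p\,2^{-k/p}\big).
$$
\end{lemma}

\begin{proof}
Let $K=2^k$ and $\lambda=1/(K+1)$. Put each coordinate, independently and uniformly, into one of the blocks $B_0,\dots,B_K$, and write $B_I=\bigcup_{m\in I}B_m$. For $m\in[K]$, the set $[K]\setminus\{m\}$ is a union of dyadic intervals $I_1,\dots,I_k$ with $|I_l|=2^{l-1}$.

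Take independent signs $\xi_1,\dots,\xi_k$ and an independent $\xi_0$ uniform on $[-1,1]$. Let $z_j=0$ on $B_m$, $z_j=\xi_l$ on $B_{I_l}$, and $z_j=\xi_0$ on $B_0$. The operator $M_m:W_S\mapsto\E_\xi\big(\prod_{j\in S}z_j\big)W_S$ is an average of translations, so it is a contraction on $L^p(\Omega_n,X)$. Put
$$
u_m=\sum_{j\in B_m}\eps_j\,M_m\partial_jf .
$$
The functions $M_m\partial_jf$ do not depend on the signs in $B_m$. Hence $\|u_m\|_p^p\le T^p\sum_{j\in B_m}\|D_jf\|_p^p$.

Let $I',I''$ be the halves of a dyadic interval, and put $u'=\sum_{I'}u_m$ and $u''=\sum_{I''}u_m$. Reversing all signs in $B_{I''}$ fixes $u'$ and negates $u''$. Therefore $\|u'+u''\|_p^p\le J^p(\|u'\|_p^p+\|u''\|_p^p)$, and by induction
$$
\Big\|\sum_{m=1}^Ku_m\Big\|_p\le J^kT\,\mathcal D(f).
$$

Now average over the partition. If $|S|=d\ge1$, the term $\widehat f(S)W_S$ is multiplied by
$$
Kd\lambda\;\E\Big(\lambda\Big(\xi_0+\sum_{l=1}^k2^{l-1}\xi_l\Big)\Big)^{d-1}.
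$$
The inner sum is uniform on $[-K,K]$, so this equals $(K\lambda)^d$ for odd $d$ and $0$ for even $d$. Thus the odd part $f_o$ of $f$ satisfies $\|P_{K\lambda}f_o\|_p\le J^kT\,\mathcal D(f)$. Finally, \eqref{eq:hprime}, \eqref{eq:point} and duality give $\|f_o-P_{K\lambda}f_o\|_p\le pT\lambda^{1/p}\mathcal D(f)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:small}]
Let $T=1+\delta$. For $\Phi_p^E$, apply Lemma~\ref{lem:dyadic} with $J=T$ and $k=\lceil p\log_2(1/\delta)\rceil$.

For $\Phi_p^P$, choose a partition of $[0,1]$ whose lengths $\ell_k=t_{k+1}-t_k$, $0\le k<K$, are proportional to $(k+1)^3(K-k)^3$. Monotonicity of $b$, H\"older's inequality, \eqref{eq:iter} and \eqref{eq:point} give
$$
\int_0^1b^{1/q}\le T^K\Big(\sum_{k=0}^{K-2}\ell_k^p\,\ell_{k+1}^{1-p}\Big)^{1/p}+pT\ell_{K-1}^{1/p}.
$$
Here $\ell_0=\ell_{K-1}\le CK^{-4}$ and $(\ell_k-\ell_{k+1})^2/\ell_{k+1}\le CK^{-3}$. Since $x^p\le1+p(x-1)+(x-1)^2$ for $x\ge0$, the sum is at most $1+CK^{-2}$. Taking $K=\lceil\delta^{-1/3}\rceil$ gives the bound $1+C\delta^{2/3}$.

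Now let $p=2$. Put $v_0^2=\sum_j\|\widehat f(\{j\})\|^2$ and
$$
v(t)^2=\sum_j\E\|E_{A_t}\partial_jf-\widehat f(\{j\})\|^2,\qquad
w(t)^2=\sum_j\E\|E_{A_t}\partial_jg-\widehat g(\{j\})\|^2 .
$$
By \eqref{eq:hprime}, $h'(t)\le v_0\sqrt{b(0)}+v(t)w(t)$. By Lemma~\ref{lem:mean},
$$
v_0^2+0.95\,v(1)^2\le1+C\delta,\qquad 0.95\,w(t)^2\le(1+C\delta)b(t)-b(0).
$$
Apply the same lemma to $Z=\partial_jf-\widehat f(\{j\})$, conditionally on the signs in $A=A_{1/2}$. Since $E_{A^c}(Z-E_AZ)=E_{A^c}Z$, we get $1.95\,v(\frac12)^2\le(1+C\delta)v(1)^2$. As $v$ is nondecreasing, $\int_0^1v^2\le0.8\,v(1)^2$.

Let $K=10^4$. Use \eqref{eq:iter} for the partition into $K$ equal parts and for the partition $0<s<1$. With $\Lambda=1+C'\delta-b(0)$ and $C'$ large enough, this gives
$$
0.95\int_0^{1-1/K}w^2\le\Lambda,\qquad 0.95\,(1-s)\,w(s)^2\le\Lambda .
$$
Hence $\int_0^1vw\le(\sqrt{0.8}+0.02)\,v(1)\sqrt{\Lambda/0.95}\le v(1)\sqrt{0.95\,\Lambda}$. By Cauchy--Schwarz,
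$$
\int_0^1h'\le\big(v_0^2+0.95\,v(1)^2\big)^{1/2}\big(b(0)+\Lambda\big)^{1/2}\le1+C\delta .
$$
\end{proof}

\section{Proof of the Lower Bounds}

In this section $[n]^d$ carries the uniform probability measure. In particular, $\ip xy=\frac1n\sum x_jy_j$ and $\|y\|_1=\frac1n\sum|y_j|$ for $x,y\in\R^n$.

\subsection{The Poincar\'e constant for large $T$}\label{sec:large}

Fix $0<\eta<1$ and a polynomial $\Pi$ with $a_p+4\eta\le\Pi\le a_p+5\eta$ on $[0,1]$. We take $T$ large in terms of $p$ and $\eta$, and then let $n\to\infty$. Here $C$ may depend on $\eta$, and $o(1)$ tends to zero as $n\to\infty$ for fixed $p,\eta,T$, uniformly in all other data. Put
$$
r=1-T^{-4q},\qquad \kappa=\frac1{8q},\qquad R=T^{1-\kappa},\qquad \zeta=T^{-1/2}.
$$
Define $h(s)=\sum_{d\ge1}h_ds^d$ by
$$
h'(s)=\frac T{(1-rs)^{1/q}}\Big(1-\frac{\Pi(s)}{q\tau}\Big).
$$
Then $h'$ is positive and increasing on $[-1,1]$, and $|h_d|\le CTd^{-1-1/p}r^d$. With $T_1=T(1+C/\tau)$ we also have
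\begin{align}
h'(s)&\le T_1(1-s)^{-1/q}\qquad(-1\le s<1),\label{eq:h1}\\
(1-s)h'(s)^q&\le\tau-a_p(s)-4\eta+C/\tau\qquad(0\le s\le1),\label{eq:h2}\\
h(1)&\ge pT-(c_p+6\eta)T^{1-q}.\label{eq:h3}
\end{align}

Let $f(x)\in\R^{\Omega_n}$ be the unit mass at $x$. For $\mu\in\R^{\Omega_n}$ and $m\in[-1,1]^n$ put
$$
\phi_m(\mu)=\sum_x\mu(x)h(\ip xm),\qquad \mu_d=\sum_x\mu(x)x^{\otimes d},\qquad
|\mu|_F^p=\sum_{d\ge1}\frac{r^d}{d^2}\|\mu_d\|_{L^p([n]^d)}^p .
$$
The norm $|\cdot|_F$ has type $p$ with constant $1$. Also $|D_jf(x)|_F^p\le C\log T/n$, because $D_j(x^{\otimes d})$ is bounded by $1$ and supported on a set of measure at most $d/n$.

We have $\phi_m(\mu)=\sum_dh_d\ip{\mu_d}{m^{\otimes d}}$. By H\"older's inequality, for any tensors $U_d$,
\begin{equation}\label{eq:fock}
\Big|\sum_dh_d\ip{\mu_d}{U_d}\Big|\le CT\Big(\sum_d\frac{r^d}d\|U_d\|_q^q\Big)^{1/q}|\mu|_F .
\end{equation}
If $\|m\|_1,\|m'\|_1\le s<1$, then $\|m^{\otimes d}-m'^{\otimes d}\|_q^q\le2^{q-1}ds^{d-1}\|m-m'\|_1$. Therefore
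\begin{equation}\label{eq:modulus}
|\phi_m(\mu)|\le CT(\log T)^{1/q}|\mu|_F,\qquad
|\phi_m(\mu)-\phi_{m'}(\mu)|\le CT\Big(\frac{\|m-m'\|_1}{1-s}\Big)^{1/q}|\mu|_F ,
\end{equation}
where the first bound holds for all $m\in[-1,1]^n$. Define
$$
|\mu|_0=\max_{y\in\Omega_n}|\phi_y(\mu)|,\qquad
|\mu|_1=\max_{y\in\{-1,0,1\}^n}\frac{|\phi_y(\mu)|}{(a_p(\|y\|_1)+\eta)^{1/q}},
$$
and $|\mu|_*=\max\{|\mu|_0,|\mu|_1,R|\mu|_F\}$. For every $m\in[-1,1]^n$,
\begin{equation}\label{eq:frozen}
|\phi_m(\mu)|\le\big((a_p(\|m\|_1)+\eta)^{1/q}+o(1)\big)|\mu|_* .
\end{equation}
To see this, choose $y_j\in\{0,\operatorname{sgn}m_j\}$ independently with mean $m_j$. Then $\|y\|_1$ concentrates at $\|m\|_1$. Moreover $\E y^{\otimes d}=m^{\otimes d}$ off a set of measure at most $d^2/n$, so \eqref{eq:fock} gives $|\E\phi_y(\mu)-\phi_m(\mu)|\le o(1)|\mu|_F$.

Let $X$ be $\R^{\Omega_n}$ with the norm whose unit ball is the convex hull of $\{|\mu|_*\le1\}$ and the vectors $\pm n^{1/p}D_jf(x)$. Then $\mathcal D(f)\le1$. For $y\in\Omega_n$ and large $n$, the functional $\phi_y$ has norm at most $1$ on $X$, since $|\phi_y(D_jf(x))|\le\|h'\|_\infty/n$. Hence
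$$
\|f(x)-\E f\|_X\ge\phi_x(f(x)-\E f)=h(1)-o(1).
$$
By \eqref{eq:h3}, it remains to prove that $T_p^R(X)\le T$.

We first consider a signed sum of edges
$$
S=n^{1/p}\sum_i\eps_ic_i\,D_{j_i}f(x^i),\qquad c_i\ge0,\quad\sum_ic_i^p=1 .
$$
We may assume that $x^i_{j_i}=1$, since the other case only changes a sign. Writing $U^*$ for the decreasing rearrangement of $|U|$ on $[0,1]$, set
$$
S_j^m=n^{1/p}\sum_{i:\,j_i=j}\eps_ic_i\,h'(\ip{x^i}m),\qquad
\Sigma(m)=\frac1n\sum_j\int_0^{1-|m_j|}(S_j^m)^*(u)\,du .
$$
We have $\frac1n\sum_j\E|S_j^m|^p\le\sum_ic_i^ph'(\ip{x^i}m)^p$. By H\"older's inequality,
\begin{equation}\label{eq:Sigma}
\Sigma(m)\le(1-\|m\|_1)^{1/q}\Big(\sum_ic_i^p\,h'(\ip{x^i}m)^p\Big)^{1/p}.
\end{equation}

\begin{lemma}\label{lem:cells}
For each $\mu$ there is a random variable $\mathcal E\ge0$ with $\|\mathcal E\|_p\le o(1)(1+|\mu|_F)$ such that, for $0\le\gamma\le1$,
$$
|\gamma S+\mu|_0\le\sup_{m\in[-1,1]^n}\big(\gamma\Sigma(m)+|\phi_m(\mu)|\big)+\mathcal E,\qquad
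|S|_1\le T_1(1+\eta)^{-1/q}+\mathcal E .
$$
\end{lemma}

\begin{proof}
Fix $\xi>0$. We can cover $[-1,1]^n$ by a number of convex sets $Q$, bounded independently of $n$, $S$ and $\mu$, such that for $y,m\in Q$,
\begin{equation}\label{eq:cell}
\sum_ic_i^p\,|h'(\ip{x^i}y)-h'(\ip{x^i}m)|^p\le\xi^p,\qquad |\phi_y(\mu)-\phi_m(\mu)|\le\xi|\mu|_F .
\end{equation}
For the first condition, use Lemma~\ref{lem:cover} with $\nu(i)=c_i^p$ and $k(i,l)=x_l^i$; recall that $h'$ is Lipschitz. For the second, \eqref{eq:fock} allows us to discard all but boundedly many $d$. Since $\mu_d$ is symmetric, telescoping gives
$$
|\ip{\mu_d}{y^{\otimes d}-m^{\otimes d}}|\le d\,\Big\|\frac1n\sum_l\mu_d(\cdot,l)(y_l-m_l)\Big\|_{L^1([n]^{d-1})},
$$
and Lemma~\ref{lem:cover} applies again. Now intersect the covers.

A \emph{cell} is a nonempty set $\mathcal C=\{y\in Q\cap\{-1,0,1\}^n:\|y\|_1=t\}$. There are $O(n)$ cells. The two variables $Z_{\mathcal C}^\pm=\max_{y\in\mathcal C}\pm\phi_y(S)$ have the same mean. Changing $\eps_i$ changes them by at most $2c_in^{-1/q}\|h'\|_\infty$. By (b), the maximum of $(Z_{\mathcal C}^\pm-\E Z_{\mathcal C}^\pm)_+$ over all cells and both signs has $L^p$ norm $o(1)$. It remains to estimate the means.

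Let $y=y(\eps)$ attain $Z_{\mathcal C}^+$, and put $m=\E y\in Q$. We have $n\phi_y(D_{j_i}f(x^i))=y_{j_i}h'(\ip{x^i}y)+O(1/n)$. By \eqref{eq:cell} and \eqref{eq:max},
$$
\E Z_{\mathcal C}^+\le\frac1n\sum_j\E\,y_jS_j^m+C\xi+o(1).
$$
Since $S_j^m$ is odd in $\eps$, we may replace $y_j$ here by $y_j^o=(y_j(\eps)-y_j(-\eps))/2$. If $t=1$, then $|y_j^o|$ is the indicator of an event of probability at most $1-|m_j|$, so the main term is at most $\Sigma(m)$. Together with \eqref{eq:cell}, this bounds $|\gamma S+\mu|_0$.

For general $t$, let $\alpha$ and $\beta$ be the probabilities, over $j$ and $\eps$, that $|y_j^o|=\frac12$ and $|y_j^o|=1$, respectively. Inspecting the possible pairs $(y_j(\eps),y_j(-\eps))$ shows that
$$
\|m\|_1\le t-\beta,\qquad \beta+\alpha/2\le t,\qquad \alpha\le2(1-t).
$$
We claim that $\beta+2^{-q}\alpha\le a_p(t)(1-t+\beta)$. This is linear in $(\alpha,\beta)$ and $a_p\le1$, so it suffices to take $\beta=t-\alpha/2$ with $\alpha=0$ or $\alpha=2\min\{t,1-t\}$. For $\alpha=0$ it reads $t\le a_p(t)$. For $\alpha=2(1-t)$ it reads $t-\vartheta(1-t)\le ta_p(t)$. For $\alpha=2t\le1$ it reads $2^{1-q}t\le t(1-t)$. All three hold.

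Hence $\frac1n\sum_j\E|y_j^o|^q\le a_p(t)(1-\|m\|_1)$. By H\"older's inequality and \eqref{eq:h1}, the main term is at most $T_1a_p(t)^{1/q}$. Since $a_p/(a_p+\eta)\le1/(1+\eta)$, this bounds $|S|_1$. Finally, let $\xi\to0$ slowly as $n\to\infty$.
\end{proof}

The next lemma says that $\Sigma$ can be close to $T$ only near a single point.

\begin{lemma}\label{lem:stable}
If $\Sigma(m),\Sigma(m')\ge(1-\zeta)T$, then
$$
\|m-m'\|_1\le C\zeta^{1/p}\big(1-\max\{\|m\|_1,\|m'\|_1\}\big).
$$
\end{lemma}

\begin{proof}
The set $G=\{(j,u)\in[n]\times[0,1]:u\le1-|m_j|\}$ has measure $\lambda=1-\|m\|_1>0$. Define $G'$ and $\lambda'$ similarly. Let $\chi(j,\cdot)=(n^{1/p}\sum_{i:j_i=j}\eps_ic_i)^*$, so that $\|\chi\|_p\le1$.

For each $v>0$, the functional $U\mapsto\int_0^vU^*$ is a norm that depends only on the law of $U$. By convexity in the coefficients and \eqref{eq:h1}, $\Sigma(m)\le T_1\lambda^{-1/q}\int_G\chi$. Thus $\int_G\chi\ge(1-2\zeta)\lambda^{1/q}$, and H\"older's inequality gives $\int_G\chi^p\ge1-4\zeta$. The same holds for $G'$, so $\int_{G\setminus G'}\chi^p\le4\zeta$ and
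$$
(1-2\zeta)\lambda^{1/q}\le|G\cap G'|^{1/q}+(4\zeta)^{1/p}\lambda^{1/q}.
$$
It follows that $|G\setminus G'|\le C\zeta^{1/p}\lambda$, and symmetrically. Therefore $\lambda$ and $\lambda'$ are within a factor $2$, and
$$
\frac1n\sum_j\big||m_j|-|m_j'|\big|=|G\triangle G'|\le C\zeta^{1/p}\min\{\lambda,\lambda'\}.
$$

To compare the signs, use \eqref{eq:Sigma} and \eqref{eq:h1} to get $\sum_ic_i^p\big(\lambda/(1-\ip{x^i}m)\big)^{p/q}\ge1-4\zeta$, and likewise for $m'$. Each term in these averages is at most $1$, so for some $i$ both terms are at least $1-8\zeta$. For $x=x^i$,
$$
\frac1n\sum_j\big|m_j-x_j|m_j|\big|=\|m\|_1-\ip xm\le C\zeta\lambda,
$$
and the same holds for $m'$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound for $\Phi_p^P$ in Theorem~\ref{thm:large}]
Let $S'=\sum_k\eps_k'\mu^k$ be a signed sum independent of $S$, with $\sum_k|\mu^k|_*^p=u^p$, and let $\gamma^p+u^p=1$. By (d), it suffices to show that $\big\||\gamma S+S'|_*\big\|_p\le T$.

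Note that $\big\||S'|_F\big\|_p\le u/R$. Put
$$
W_1=R\,|\gamma S+S'|_F,\qquad W_2=\eta^{-1}\sup_m|\phi_m(S')| .
$$
Then $\|W_1\|_p\le CT^{1-\kappa}\log T$, and $\|W_2\|_p\le T^{1/4}$ by \eqref{eq:modulus}. Both variables are seminorms of Rademacher sums. By Kahane's inequality with a sufficiently high moment, the variable $W=(W_1-T/2)_++(W_2-\sqrt T/2)_+$ satisfies $\|W\|_p\le T^{-2q}$.

Let $\mathcal M=\{m:\Sigma(m)\ge T-\sqrt T\}$, and put $\Sigma^*=\sup_{\mathcal M}\Sigma$ and $Y=\sup_{m\in\mathcal M}|\phi_m(S')|$. Both are taken to be zero if $\mathcal M$ is empty. Otherwise fix $m^*\in\mathcal M$ and put $a^*=a_p(\|m^*\|_1)$. By Lemma~\ref{lem:stable}, \eqref{eq:Sigma} and \eqref{eq:h2},
$$
(\Sigma^*)^q\le\tau-a^*-3\eta .
$$
By Lemma~\ref{lem:stable}, \eqref{eq:modulus} and \eqref{eq:frozen},
$$
\|Y\|_p\le\|\phi_{m^*}(S')\|_p+CT\zeta^{1/(pq)}u/R\le(a^*+2\eta)^{1/q}u,
$$
because $T\zeta^{1/(pq)}/R\le T^{-\kappa}$. H\"older's inequality now gives $\gamma\Sigma^*+\|Y\|_p\le(\tau-\eta)^{1/q}$.

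Apply Lemma~\ref{lem:cells} conditionally on $S'$, with $\mu=S'$. For $m\notin\mathcal M$, the quantity $\gamma\Sigma(m)+|\phi_m(S')|$ is at most $T-\sqrt T+W_2$. Likewise $|\gamma S+S'|_1\le T-\sqrt T+W_2+\mathcal E$. Hence, pointwise,
$$
|\gamma S+S'|_*\le\max\{\gamma\Sigma^*,\,T-\sqrt T/2\}+Y+W+\mathcal E .
$$
The $L^p$ norm of the right side is at most $(\tau-\eta)^{1/q}+T^{-2q}+o(1)$, which is less than $T$. Thus $T_p^R(X)\le T$, and $\Phi_p^P(T)\ge pT-(c_p+6\eta)T^{1-q}$ for all large $T$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The Enflo type constant for large $T$}

For Enflo type the profile $h$ must be odd. The ideal derivative $(1-|s|)^{-1/q}$ then has a corner at $0$, which we smooth with Bernstein polynomials.

\begin{proof}[Proof of the lower bound for $\Phi_p^E$ in Theorem~\ref{thm:large}]
Now let $0<\kappa<\frac14$ be arbitrary and $T$ large. Keep $r=1-T^{-4q}$ and $R=T^{1-\kappa}$. Put $T_0^q=\tau-T^{2q\kappa}$, and let $K$ be a power of $2$ with $R^q\le K<2R^q$. Write $B_kv(s)=\E v(\bar z)$, where $\bar z$ is the average of $k$ independent signs of mean $s$. Let
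$$
v_0(s)=-(1+r|s|)^{-1/q},\qquad v(s)=v_0(s)-C_0K^{-1/2}e^{-\sqrt K|s|}.
$$
The function $v_0-\frac rq|\cdot|$ is concave. For $k=K$, Hoeffding's inequality gives $\E|\bar z|-|s|\le CK^{-1/2}e^{-\sqrt K|s|}$, and Jensen's inequality gives $\E e^{-\sqrt K|\bar z|}\ge e^{-1-\sqrt K|s|}$. Hence $B_Kv\le v_0$ for a large absolute constant $C_0$.

The function $v$ is even and $C$-Lipschitz, and $\int_0^1B_Kv$ is the average of $v$ over $K+1$ equally spaced points of $[-1,1]$. Thus $\int_0^1B_Kv\ge\int_0^1v_0-C/K$. Define an odd function $h$ by
$$
h'(s)=T_0\big((1-rs)^{-1/q}+(1+rs)^{-1/q}+B_Kv(s)\big).
$$
Then $0\le h'(s)\le T_0(1-|s|)^{-1/q}$ and $h(1)\ge T_0(p-C/K)\ge pT-CT^{1-q+2q\kappa}$.

Let $k$ run over $1,2,4,\dots,K$. Put $\varphi_1=v$ on $\Omega_1$. For $k\ge2$ and $z\in\Omega_k$, let $\varphi_k(z)$ be $v(\bar z)$ minus the average of $v(\bar z_I)$ over all sets $I$ of $k/2$ coordinates. These functions are even and symmetric, and $|\varphi_k|\le Ck^{-1/2}$. Their expectations under independent signs of mean $s$ add up to $B_Kv(s)$. Let $\psi_k$ be the odd symmetric function on $\Omega_{k+1}$ for which each $\partial_i\psi_k$ equals $\varphi_k/(k+1)$, evaluated at the other $k$ coordinates. For $x,y\in\Omega_n$ and $J$ uniform in $[n]^{k+1}$,
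$$
\int_0^{\ip xy}B_Kv=\sum_k\E_J\,\psi_k(x_Jy_J).
$$
Define
$$
|\mu|_{(k)}=k^{1/q}\Big(\E_J\max_{z\in\Omega_{k+1}}\Big|\sum_x\mu(x)\psi_k(x_Jz)\Big|^p\Big)^{1/p}.
$$
By \eqref{eq:max}, this seminorm has type $p$ with constant $Ck^{1/q}$. Since $|\partial_i\psi_k|\le Ck^{-3/2}$, we have $|D_jf(x)|_{(k)}\le Ck^{-1/2}n^{-1/p}$ for $n\ge K$.

Define $\phi_y$, $|\cdot|_0$, $|\cdot|_F$ and $X$ as in Section~\ref{sec:large}, using the new $h$ and
$$
|\mu|_*=\max\big\{|\mu|_0,\ R|\mu|_F,\ R\max_k|\mu|_{(k)}\big\}.
$$
As before, $\mathcal D(f)\le1$ and $\|f(x)-f(-x)\|_X/2\ge h(1)$ for large $n$. The first two terms of $h'$ satisfy the same coefficient bound as before, so
$$
|\mu|_0\le CT(\log T)^{1/q}|\mu|_F+T\sum_kk^{-1/q}|\mu|_{(k)} .
$$
With $S,S',\gamma,u$ as above, it follows that $\big\||S'|_0\big\|_p\le CT^\kappa u\log T$. The variable $W_1=R|\gamma S+S'|_F+R\sum_k|\gamma S+S'|_{(k)}$ satisfies $\|W_1\|_p\le CR\log T+CK^{1/q}\le CT^{1-\kappa}\log T$.

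For $\mu=0$, the proof of the first inequality in Lemma~\ref{lem:cells} uses only that $h'$ is Lipschitz. With \eqref{eq:Sigma} it gives $|S|_0\le T_0+\mathcal E$. Hence
$$
|\gamma S+S'|_*\le\max\{\gamma T_0,T/2\}+|S'|_0+(W_1-T/2)_++\mathcal E .
$$
By the inequalities of H\"older and Kahane, the $L^p$ norm of the right side is at most $(\tau-1)^{1/q}+T^{-2q}+o(1)<T$. Thus $T_p^R(X)\le T$ and $\Phi_p^E(T)\ge pT-CT^{1-q+2q\kappa}$, with $\kappa$ arbitrarily small.
\end{proof}

\subsection{Type constants close to one}\label{sec:near}

As $s$ goes from $2$ to $1$, the constant $T_2^R(\ell_s^2)$ varies continuously from $1$ to at least $\sqrt2$. This gives the lower bound for $p=2$.

Let $p<2$. We perturb a vector-valued $L^p$ norm by a logarithmic term, in the spirit of Kalton and Peck \cite{KP}. Let $\kappa>0$ be small and $n\ge\kappa^{-1/4}$. Put $H=L^2([n]^2)$ and $\mathcal B=\{s\in H:\|s\|_\infty\le1\}$. For $y\in\{-1,0,1\}^n$ and $s=(s_j)\in\mathcal B^n$, define
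$$
\omega(y,s)=\frac1n\sum_j|y_j|\ip{s_j}{y\otimes y}-\psi(\|y\|_1),\qquad
\psi(\alpha)=\frac{\alpha^3}3-\kappa\alpha\log_+(\kappa^{-1/4}\alpha).
$$

\begin{lemma}\label{lem:omega}
If the vectors $y^i\in\{-1,0,1\}^n$ have disjoint supports, then
$$
\E\,\omega\Big(\sum_i\eps_iy^i,s\Big)\le\sum_i\omega(y^i,s)+2\kappa\sum_i\|y^i\|_1 .
$$
\end{lemma}

\begin{proof}
Put $\beta_i=\|y^i\|_1$, arranged in decreasing order. Let $\alpha=\sum\beta_i$ and $e=\sum_{i<k<l}\beta_i\beta_k\beta_l$. For $y=\sum\eps_iy^i$ we have $\E\,y\otimes y=\sum y^k\otimes y^k$. The cross terms in the first part of $\omega$ therefore contribute at most $\sum_{i\ne k}\beta_i\beta_k^2=\frac13(\alpha^3-\sum\beta_i^3)-2e$. Hence
$$
\E\,\omega(y,s)-\sum_i\omega(y^i,s)\le-2e+\kappa\sum_i\beta_i\big(\log_+(\kappa^{-1/4}\alpha)-\log_+(\kappa^{-1/4}\beta_i)\big).
$$
We may assume that $\alpha>\kappa^{1/4}$. Let $L=\frac14\log\frac1\kappa$ and $\varrho=\sum_{i\ge3}\beta_i$. Each bracket is at most $\min\{L,\log(\alpha/\beta_i)\}$, so the last sum is at most $\alpha+L\varrho$. Choosing three distinct indices one after another shows that $6e\ge\alpha\varrho^2$. Finally, $\kappa L\varrho-\alpha\varrho^2/3\le\kappa^2L^2/\alpha\le\kappa\alpha$.
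\end{proof}

For $c\in\R^n$ put
$$
\Gamma(c,s)=\int_0^\infty\omega\big(\operatorname{sgn}(c)1_{\{|c|>\lambda\}},s\big)\,p\lambda^{p-1}\,d\lambda .
$$
This function is even and $p$-homogeneous in $c$, and it depends on $s_j$ only where $c_j\ne0$. Since $|\omega(y,s)-\omega(y',s)|\le C\|y-y'\|_1$,
\begin{equation}\label{eq:Lip}
|\Gamma(c,s)-\Gamma(c',s)|\le C\|c-c'\|_p\,(\|c\|_p+\|c'\|_p)^{p-1}.
\end{equation}

Choose $\theta>0$ such that $\theta'=1-\frac p2(1+2\theta)^2>0$; this is where $p<2$ is used. For $s\in\mathcal B$, let $\rho_s(c,M)=(c^2+\theta^2\|M-cs\|_H^2)^{1/2}$. These are Hilbertian norms on $\R\oplus H$, and $\rho_{s'}\le(1+2\theta)\rho_s$ for all $s,s'\in\mathcal B$. For $\mu=(\mu_j)=((c_j,M_j))\in(\R\oplus H)^n$, define
$$
N(\mu)=\min_{s\in\mathcal B^n}\Big[\frac1n\sum_j\rho_{s_j}(\mu_j)^p+\kappa\Gamma(c,s)\Big].
$$
The function $N$ is even and $p$-homogeneous. By \eqref{eq:Lip}, the bracket equals its first term times $1+O(\kappa)$. For $y\in\Omega_n$ let
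$$
\phi_y(\mu)=\frac1n\sum_jy_j\Big(c_j+\frac\kappa p\ip{M_j}{y\otimes y}\Big).
$$

\begin{lemma}\label{lem:N}
We have
$$
\E N\Big(\sum_i\eps_i\mu^i\Big)\le(1+C\kappa^2)\sum_iN(\mu^i),\qquad
|\phi_y(\mu)|\le\Big(1+\frac\kappa p\psi(1)+C\kappa^2\Big)N(\mu)^{1/p}.
$$
\end{lemma}

\begin{proof}
Let $s^i$ attain $N(\mu^i)$ and put $r_j^i=\rho_{s_j^i}(\mu_j^i)$. Normalize so that $\frac1n\sum_{i,j}(r_j^i)^p=1$. Let $i(j)$ maximize $r_j^i$, and put
$$
s_j=s_j^{i(j)},\qquad \sigma=\frac1n\sum_j\sum_{i\ne i(j)}(r_j^i)^p .
$$
Orthogonality and the concavity of $t^{p/2}$ give
$$
\E\rho_{s_j}\Big(\sum_i\eps_i\mu_j^i\Big)^p
\le\Big((r_j^{i(j)})^2+(1+2\theta)^2\sum_{i\ne i(j)}(r_j^i)^2\Big)^{p/2}
\le(r_j^{i(j)})^p+(1-\theta')\sum_{i\ne i(j)}(r_j^i)^p .
$$
The average over $j$ is thus at most $1-\theta'\sigma$.

Let $\tilde c^i$ be the restriction of $c^i$ to $\{j:i(j)=i\}$. These vectors have disjoint supports, $\Gamma(\tilde c^i,s)=\Gamma(\tilde c^i,s^i)$, and $\sum_i\|c^i-\tilde c^i\|_p^p\le\sigma$. Use \eqref{eq:Lip} and H\"older's inequality to pass from $c^i$ to $\tilde c^i$ and back, and apply Lemma~\ref{lem:omega} at each level $\lambda$ in between. This gives
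$$
\E\,\Gamma\Big(\sum_i\eps_ic^i,s\Big)\le\sum_i\Gamma(c^i,s^i)+2\kappa+C\sigma^{1/p}.
$$
Since $C\kappa\sigma^{1/p}-\theta'\sigma\le C\kappa^q\le C\kappa^2$ and $\sum_iN(\mu^i)\ge\frac12$, the first inequality follows.

For the second, let $s$ attain $N(\mu)$, put $e_j=M_j-c_js_j$, and normalize so that $(c,\theta e)$ is a unit vector of $L^p([n],\R\oplus H)$. This space embeds isometrically in $L^p$. So by \cite{Hanner}, its unit vectors satisfy $\|u-v\|^2\le C(1-\|u+v\|/2)$. With $D=1-\ip cy\ge0$, the distance from $(c,\theta e)$ to $(y,0)$ is therefore at most $C\sqrt D$. Writing $A=\frac1n\sum_j\ip{s_j}{y\otimes y}$, we obtain
$$
\phi_y(\mu)\le1-D+\frac\kappa pA+C\kappa\sqrt D,\qquad
\Gamma(c,s)\ge A-\psi(1)-C\sqrt D .
$$
Also $N(\mu)^{1/p}\ge1+\frac\kappa p\Gamma(c,s)-C\kappa^2$ and $C\kappa\sqrt D-D\le C\kappa^2$. Hence $\phi_y(\mu)\le N(\mu)^{1/p}+\frac\kappa p\psi(1)+C\kappa^2$. As $N(\mu)=1+O(\kappa)$ and $N$ is even, the second inequality follows.
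\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small} for $p<2$]
Equip $(\R\oplus H)^n$ with the norm whose unit ball is the closed convex hull of $\{N\le1\}$. Let $X$ be the quotient by $\bigcap_y\ker\phi_y$. By Lemma~\ref{lem:N} and (d), $T_p^R(X)\le1+C\kappa^2$.

Let $f(x)\in X$ be the class of $((x_j,\frac13x_j\,x\otimes x))_j$. The function $f$ is odd, and
$$
\phi_y(f(x))=\ip xy+\frac\kappa{3p}\ip xy^3 .
$$
Let $x'$ be $x$ with its $j$-th coordinate replaced by $0$, and put $s=x'\otimes x'+\frac131_{\{(j,j)\}}\in\mathcal B$. Let $\mu$ have $j$-th entry $(x_j,x_js)$ and all other entries zero. For every $y\in\Omega_n$,
$$
\phi_y(D_jf(x))=\frac{x_jy_j}n\Big(1+\frac\kappa p\Big(\ip{x'}y^2+\frac1{3n^2}\Big)\Big)=\phi_y(\mu),
$$
so $\mu$ represents $D_jf(x)$ in $X$. Taking $s_j=s$ in the definition of $N$ gives
$$
N(\mu)\le\frac1n+\kappa\Big(\frac1{3n^3}-\psi\Big(\frac1n\Big)\Big)=\frac1n .
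$$
Thus $\mathcal D(f)\le1$. On the other hand, $\psi(1)=\frac13-\frac\kappa4\log\frac1\kappa$. Testing with $\phi_x$ and using Lemma~\ref{lem:N}, we get
$$
\|f(x)\|_X\ge\frac{1+\frac\kappa{3p}}{1+\frac\kappa{3p}-\frac{\kappa^2}{4p}\log\frac1\kappa+C\kappa^2}\ge1+c\,\kappa^2\log\frac1\kappa .
$$
Choosing $\kappa$ to be a small multiple of $\sqrt\delta$ completes the proof.
\end{proof}

\begin{problem}\label{prob}
For $p<2$, Theorem~\ref{thm:small} places $\Phi_p^P(1+\delta)-1$ between $c\,\delta\log(1/\delta)$ and $C\delta^{2/3}$. What is its order? Does $T^{q-1}(pT-\Phi_p^E(T))$ stay bounded as $T\to\infty$, and does it tend to $c_p$? Can $\Phi_p^P(T)$ or $\Phi_p^E(T)$ be computed exactly for some $T>1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Are}
N.~Areshidze, \emph{Rademacher type and Enflo type revisited}, arXiv:2609.32666 (2026).

\bibitem{AreT}
N.~Areshidze, \emph{On Talagrand type}, arXiv:2609.35899 (2026).

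\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BMW}
J.~Bourgain, V.~Milman, and H.~Wolfson, \emph{On type of metric spaces}, Trans. Amer. Math. Soc. \textbf{294} (1986), 295--317.

\bibitem{Enflo69}
P.~Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. \textbf{8} (1969), 103--105.

\bibitem{Enflo}
P.~Enflo, \emph{On infinite-dimensional topological groups}, S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978), Exp.~No.~10--11, \'Ecole Polytechnique, Palaiseau, 1978.

\bibitem{FL}
Z.~Fang and Q.~Liu, \emph{Rademacher and Enflo types in Banach spaces: sharp comparison and orthogonality}, arXiv:2611.24382 (2026).

\bibitem{FK}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{Hanner}
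O.~Hanner, \emph{On the uniform convexity of $L^p$ and $l^p$}, Ark. Mat. \textbf{3} (1956), 239--244.

\bibitem{IVV}
P.~Ivanisvili, R.~van Handel, and A.~Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. (2) \textbf{192} (2020), 665--678.

\bibitem{KP}
N.~J.~Kalton and N.~T.~Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{LT}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{MendelNaor}
M.~Mendel and A.~Naor, \emph{Scaled Enflo type is equivalent to Rademacher type}, Bull. Lond. Math. Soc. \textbf{39} (2007), 493--498.

\bibitem{NaorSchechtman}
A.~Naor and G.~Schechtman, \emph{Remarks on non linear type and Pisier's inequality}, J. Reine Angew. Math. \textbf{552} (2002), 213--236.

\bibitem{Pisier}
G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in Probability and Analysis (Varenna, 1985), Lecture Notes in Math. \textbf{1206}, Springer, Berlin, 1986, 167--241.

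\end{thebibliography}
\end{document}
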